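\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dip}{\upsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\De}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\numberwithin{equation}{section}

\begin{document}

\title[The inverse spectral transform in weighted spaces]{The inverse spectral transform for the conservative Camassa--Holm flow in weighted energy spaces}
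\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral data of the conservative Camassa--Holm flow that correspond to a prescribed rate of spatial decay, for weights ranging from $|x|^p$ with $p>1$ to arbitrary exponentials. The resulting transforms are bijective and linearize the flow, even if decay is required at one end only. For $0<p<1$, we characterize the renormalized spectral data.
\end{abstract}

\maketitle

\section{Introduction}

Smooth solutions of the Camassa--Holm equation \cite{CH} may break in finite time. Conservative solutions \cite{BC,GHR,HR} are continued past such times by recording the energy in a measure $\mu$, which leads to the system
\begin{align}\label{CH}
 u_t+uu_x+P_x&=0, & \mu_t+(u\mu)_x&=(u^3-2Pu)_x,
\end{align}
where $P=\frac14\E^{-|\cdot|}*(u^2+\mu)$. With $\omega=u-u''$ and $\mu=(u^2+u'^2)dx+\dip$, its isospectral problem reads
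\begin{align}\label{DE}
 -f''+\tfrac14 f=z\,\omega f+z^2\dip f.
\end{align}
This article is about the way in which the decay of $(u,\mu)$ is encoded in the spectral data of~\eqref{DE}.

For the weight $\E^{|x|}$, the answer is due to Eckhardt \cite[Theorem~3.1]{Eck}. Pairs with $\int\E^{|x|}d\mu<\infty$ are parametrized by their spectrum $\sigma$ and logarithmic coupling constants $\kappa\in\R^\sigma$. The data that occur are those for which $\sigma$ has a finite density, the product
\begin{align}\label{W}
 W(z)=\lim_{r\to\infty}\prod_{\lambda\in\sigma,\ |\lambda|\le r}\Bigl(1-\frac z\lambda\Bigr)
\end{align}
converges locally uniformly, and $\lambda^{-2}$ is integrable with respect to both measures
\begin{align}\label{rhopm}
 \rho_\pm=\sum_{\lambda\in\sigma}\frac{\E^{\pm\kappa_\lambda}}{|\lambda\dot W(\lambda)|}\,\mathrm{Dirac}_\lambda .
\end{align}
Eckhardt and Kostenko \cite{Step} later replaced the decay at $+\infty$ with boundedness. Both results use that, for this particular weight, \eqref{DE} becomes an indefinite string with a regular endpoint \cite{String}. For slower decay, the known results include uniqueness theorems \cite{Pencil,ET} and the unique solvability of a coupling problem for spectra with $\sum|\lambda|^{-1}<\infty$ \cite{Coup}. Closest to our question are the works of Kotani \cite{Kot} on positive strings and of Langer and Woracek \cite{LW} on canonical systems, which relate a singular endpoint to spectral measures of polynomial growth; see \cite{LPW} for regular endpoints. In our setting, such measures turn out to correspond to exponential decay. We are not aware of an earlier characterization for polynomial or subexponential weights, although such weights are known to be preserved by the Camassa--Holm equation \cite{Bra}.

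\begin{definition}
The set $\U$ consists of all pairs $(u,\mu)$, where $u\in H^1_{\mathrm{loc}}(\R)$ is real-valued, $\mu=(u^2+u'^2)dx+\dip$ with a non-negative Borel measure $\dip$, and
\[ \|\mu\|_*=\sup_{x\in\R}\mu([x,x+1))<\infty. \]
A continuous weight $w\colon[0,\infty)\to(0,\infty)$ is admissible if $w(s+1)\le Cw(s)$ and $w\asymp f^p$ for some $p>1$ and some positive, strictly increasing, convex function $f$. The set $\De_\pm(w)$ consists of all pairs in $\U$ with
\[ \int_{\pm x>0}w(|x|)\,d\eta_\pm(x)<\infty,\qquad \eta_\pm=(u\pm u')^2dx+\dip. \]
\end{definition}

Examples are $(1+s)^p$ with $p>1$ and $\E^{\gamma s^q}$ with $\gamma>0$ and $0<q\le1$. If $w(s+t)\le C\E^{\gamma t}w(s)$ for some $\gamma<2$, then Young's inequality and the identity $u(x)=\E^xu(0)+\int_x^0\E^{x-y}(u-u')(y)\,dy$ give
\begin{align}\label{young}
 \|\mu\|_*+\int_{x<0}w(|x|)\,d\eta_-\asymp\|\mu\|_*+\int_{x<0}w(|x|)\,d\mu .
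\end{align}
For faster weights, the use of $\eta_\pm$ discards the tails $c\,\E^{-|x|}$, which even a single peakon has. The phase space of \cite{Eck} is $\De_-(\E^s)\cap\De_+(\E^s)$ and that of \cite{Step} is $\De_-(\E^s)$.

\begin{definition}
The set $\M$ consists of all non-negative, locally finite Borel measures $\rho$ on $\R$ whose support has positive distance $\lambda_0$ from zero. For $r>0$ and $n\ge0$ we set
\[ h_n(r)=\min_Q\int_{[-r,r]}|Q(\lambda/r)|^2d\rho(\lambda), \]
where $Q$ ranges over the monic polynomials of degree $n$, and
\[ J_w(\rho)=\int_0^\infty\sum_{n\colon h_n(r)>1}w(\ln h_n(r))\,\frac{dr}{r^3}. \]
\end{definition}

These quantities are explicit. Unless it vanishes, $h_n(r)$ equals $r^{-2n}\Delta_{n+1}/\Delta_n$, where $\Delta_n$ is the $n\times n$ Hankel determinant of the moments of $\rho|_{[-r,r]}$. Such determinants also appear in the formulas for multi-peakons \cite{BSS,CEK,MP}.

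Our main result, Theorem~\ref{thmIP}, states that for every admissible weight the spectral measure maps $\De_-(w)$ bijectively onto $\{\rho\in\M\mid J_w(\rho)<\infty\}$, with
\begin{align}\label{main}
 \|\mu\|_*+\int_{x<0}w(|x|)\,d\eta_-\asymp\lambda_0^{-2}+J_w(\rho).
\end{align}
There is no assumption on the sign of $\omega$ or on $\dip$. In Theorem~\ref{thmTwo}, we identify $\De_-(w_-)\cap\De_+(w_+)$ with the set of all $(\sigma,\kappa)$ for which \eqref{W} converges and $J_{w_\pm}(\rho_\pm)<\infty$. The case $w_\pm=\E^s$ is Eckhardt's theorem, whose density hypothesis turns out to be redundant. The flow is linearized on all these classes in Section~\ref{secFlow}.

Among power weights the range $p>1$ is optimal, because for $p\le1$ the solutions that define the spectral data need not exist (Remark~\ref{remSharp}). After renormalizing these solutions, we characterize the spectral data for $0<p<1$ as well (Theorem~\ref{thmSlow}). We do not address uniqueness in that range, and we leave open the exponent $p=1$ and its logarithmic perturbations.

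The direct theory in Section~\ref{secDirect} and the uniqueness proof follow the pattern of \cite{Coup,Pencil,ET}. The main new ingredient is the comparison in Section~\ref{secEst} between the numbers $\ln h_n(r)$ and the location of the energy. It takes the place of the trace formula \cite[Proposition~2.6]{Eck}.

\subsection*{Notation}
We write $X\asymp Y$ if $C^{-1}X\le Y\le CX$. The constants in our estimates depend only on the weights and exponents involved. A dot denotes differentiation in $z$. For an entire function $F$ and a discrete set $\sigma$, we let $n_F(r)$ and $n_\sigma(r)$ count the zeros and the points of modulus at most $r$. A {\em multi-peakon} is a pair in $\U$ for which $\omega$ and $\dip$ have finite support.

\section{The direct spectral problem}\label{secDirect}

Fix a pair in $\U$, write $\alpha=u-u'$ and $\eta=\eta_-=\alpha^2dx+\dip$, and suppose that $\eta$ is finite near $-\infty$. All statements have counterparts at $+\infty$, obtained by reflection.

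We recall from \cite[Appendix~A]{Eck} that solutions of \eqref{DE} are taken in $H^1_{\mathrm{loc}}(\R)$, that $f'-zu'f$ has a left-continuous representative $f^{[1]}$, that initial value problems for $(f,f^{[1]})$ are uniquely solvable, and that
\begin{align}\label{SIP}
 f^{[1]}h\big|_x^y=\int_x^y\Bigl(f'h'+\tfrac14fh-zufh-zu'(fh)'\Bigr)dt-z^2\int_{[x,y)}fh\,d\dip
\end{align}
for $h\in H^1_{\mathrm{loc}}(\R)$. We put $Lf=f^{[1]}+(\frac12+zu)f$. The Wronskian $fLg-gLf$ of two solutions is constant.

\begin{lemma}\label{lemJost}
Let $a$ be a real primitive of $-\alpha$. For every $z\in\C$ there is a unique solution with $\phi(z,x)\sim\E^{x/2+za(x)}$ as $x\to-\infty$. It lies in $H^1$ near $-\infty$. The functions $\Phi=\E^{-x/2}\phi$ and $\Theta=\E^{-x/2}L\phi$ are real entire in $z$, with
\begin{align}\label{taylor}\begin{split}
 \ln\Phi(z,x)&=a(x)z-z^2\int_{y<x}(1-\E^{y-x})\,d\eta(y)+O(z^3),\\
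 \ln\Theta(z,x)&=a(x)z-z^2\,\eta((-\infty,x))+O(z^3).
\end{split}\end{align}
\end{lemma}

\begin{proof}
Consider the Volterra equation
\begin{align}\label{volt}
 v(x)=1-z^2\int_{y<x}\biggl(\int_y^x\E^{y-t+2z(a(y)-a(t))}dt\biggr)v(y)\,d\eta(y).
\end{align}
Its kernel is bounded on left half-lines, since
\[ |2z(a(y)-a(t))|\le\tfrac12(t-y)+2|z|^2\eta((-\infty,t)). \]
The Neumann series thus gives a solution $v$, entire in $z$, with $v\to1$ and $v'\to0$ at $-\infty$, where $v'$ is taken left-continuous. The functions $\Phi=\E^{za}v$ and $\Psi=\E^{za}v'$ satisfy
\begin{align}\label{sys}
 d\Phi=(\Psi-z\alpha\Phi)\,dx,\qquad d\Psi=(z\alpha-1)\Psi\,dx-z^2\Phi\,d\eta .
\end{align}
By \cite[Lemma~A.2]{Eck}, the function $\phi=\E^{x/2}\Phi$ solves \eqref{DE}, and $\Theta=\Phi+\Psi$. As $a(x)=O(|x|^{1/2})$, both $\phi$ and $\phi^{[1]}$ decay exponentially at $-\infty$. The first iterate of \eqref{volt} gives \eqref{taylor}. Uniqueness holds because any solution $f$ satisfies $(f/\phi)'=c\,\phi^{-2}$ near $-\infty$, so that $f/\phi$ is unbounded unless $c=0$.
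\end{proof}

We say that the pair {\em decays} if $\int_{x<0}|x|^pd\eta<\infty$ for some $p>1$. This holds in $\De_-(w)$ for every admissible $w$. For decaying pairs we take $a(x)=-\int_{-\infty}^x\alpha$, except in Section~\ref{secSlow}. Then $\phi\sim\E^{x/2}$, as in \cite{Eck}.

Equip $\cH=H^1(\R)\times L^2(\dip)$ with the norm given by $\int(|f'|^2+\frac14|f|^2)dx+\int|g|^2d\dip$. The unit vector $\delta_x=(\E^{-|x-\cdot|/2},0)$ satisfies $\spr{(f,g)}{\delta_x}=f(x)$. Splitting $\R$ into unit intervals, one sees that
\[ \spr{K(f,g)}{(h,k)}=\int\bigl(uf\bar h+u'(f\bar h)'\bigr)dx+\int(g\bar h+f\bar k)\,d\dip \]
defines a bounded self-adjoint operator $K$ with $\|K\|^2\le C\|\mu\|_*$. One has $\spr{K\delta_x}{\delta_x}=2u(x)$.

Let $\cH_x$ be the subspace of all $(f,g)$ that agree with $f(x)\delta_x$ on $[x,\infty)$. Its orthogonal complement consists of all $(h,k)$ with $h=0$ on $(-\infty,x]$ and $k=0$ on $(-\infty,x)$. Let $A_x$ be the compression of $K-2u(x)\spr{\cdot}{\delta_x}\delta_x$ to $\cH_x$. Then $\|A_x\|\le2\|K\|$, and
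\begin{align}\label{AK}
 \spr{A_x\delta_x}{\delta_x}=0,\qquad A_xF=KF\quad\text{for }F\in\cH_x\text{ with }F\perp\delta_x .
\end{align}
Let $\Xi_x(z)\neq0$ be the vector in $\cH_x$ that agrees with $(\phi,z\phi)(z,\cdot)$ on $(-\infty,x)$. We omit the argument $x$ of $\Phi$ and $\Theta$ when it is fixed.

\begin{lemma}\label{lemComp}
The spectral measure $\nu$ of $A_x$ with respect to $\delta_x$ satisfies
\begin{align}\label{nu}
 \frac{\Phi(z)}{\Theta(z)}=\int\frac{d\nu(k)}{1-kz},\qquad \spr{\Xi_x(z)}{\Xi_x(\zeta)}=\E^x\int\frac{\Theta(z)\overline{\Theta(\zeta)}\,d\nu(k)}{(1-kz)(1-k\bar\zeta)} .
\end{align}
All zeros of $\Phi$ and $\Theta$ are real. The zeros $\theta$ of $\Theta$ are simple, the numbers $1/\theta$ are eigenvalues of $A_x$, and $\nu$ is concentrated on these numbers and zero. Moreover, $\|\mu\|_*\asymp\|K\|^2$.
\end{lemma}

\begin{proof}
For $F=(f,g)\in\cH_x$, formula \eqref{SIP} and $\int_x^\infty\E^{x-y}\alpha(y)dy=u(x)$ give
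\[ \spr{(1-zK)\Xi_x(z)}{F}=\bigl(\phi^{[1]}+\tfrac12\phi-zu\phi\bigr)(x)\,\overline{f(x)} . \]
Hence $(1-zA_x)\Xi_x(z)=\E^{x/2}\Theta(z)\delta_x$. This proves \eqref{nu}, and shows that $1/\theta$ is an eigenvalue whenever $\Theta(\theta)=0$. The other claims about zeros follow because $z\Phi/\Theta$ is a non-constant Herglotz--Nevanlinna function and $\Phi$, $\Theta$ have no common zero. By \eqref{taylor},
\[ \int_{y<x}\E^{y-x}d\eta(y)=\int k^2d\nu(k)\le4\|K\|^2. \]
Together with $2|u|\le\|K\|$ and $\mu\le3u^2dx+2\eta$, this yields $\|\mu\|_*\le C\|K\|^2$.
\end{proof}

\begin{lemma}\label{lemProd}
Both $\Phi$ and $\Theta$ have the form
\begin{align}\label{prod}
 \E^{a(x)z}\prod_\theta\Bigl(1-\frac z\theta\Bigr)\E^{z/\theta},\qquad\sum_\theta\frac1{\theta^2}\le2\eta((-\infty,x)),
\end{align}
with equality for $\Theta$. If the pair decays, then they are of Cartwright class.
\end{lemma}

\begin{proof}
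If $\eta$ vanishes near $-\infty$, both functions have exponential type by Lemma~\ref{lemCell}. Then \eqref{prod} follows from Hadamard's theorem and \eqref{taylor}. Since $|(1-\zeta)\E^\zeta|\le\E^{|\zeta|^2/2}$, it implies
\begin{align}\label{gauss}
 |\Phi(z,x)|,\ |\Theta(z,x)|\le\exp\bigl(a(x)\re z+\eta((-\infty,x))|z|^2\bigr).
\end{align}
In general, replace $\alpha$ and $\dip$ with zero on $(-\infty,c)$ and let $c\to-\infty$ in \eqref{volt}. The bound \eqref{gauss} persists, and so does the bound on the zeros, by Hurwitz's theorem. Using \eqref{gauss} far to the left and Lemma~\ref{lemCell} from there on, we find $\ln|\Phi|,\ln|\Theta|\le o(|z|^2)$. So Hadamard's factorization contains no Gaussian factor, and \eqref{prod} follows again.

If the pair decays, then the numbers $\varepsilon_n=\eta([x-n,x-n+1))^{1/2}$ satisfy $\sum_{n\geq1}\varepsilon_n^q<\infty$ for some $q<1$, by H\"older's inequality. Since $|\Phi|+|\Psi|$ is bounded by the product of the norms of the corresponding transfer matrices, Lemma~\ref{lemCell} gives the last claim.
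\end{proof}

For non-real $z$, the vector $(1-zK)^{-1}\delta_x$ has the form $(f,zf)$, where $f$ solves \eqref{DE} with a unit point source at $x$. Two solutions that lie in $H^1$ near the same endpoint are linearly dependent, as their Wronskian is integrable there. Consequently,
\begin{align}\label{green}
 G(z;x,y):=\spr{(1-zK)^{-1}\delta_x}{\delta_y}=\phi(z,x)\psi(z,y),\quad x\le y,
\end{align}
where $\psi$ is the unique solution in $H^1$ near $+\infty$ with $\psi L\phi-\phi L\psi=1$.

\begin{proposition}\label{propRho}
There is a unique $\rho\in\M$, the spectral measure, such that
\begin{align}\label{rho}
 \spr{h(K)\delta_x}{\delta_y}=\int h(1/\lambda)\phi(\lambda,x)\phi(\lambda,y)\,d\rho(\lambda)
\end{align}
for all $x,y$ and all bounded Borel functions $h$ with $h(0)=0$. There is a partial isometry $\cF$ from $\cH$ onto $L^2(\rho)$ with kernel $\ker K$ and $\cF K=\lambda^{-1}\cF$. It maps $F\in\cH_x$ to the entire function $\hat F(z)=\spr{F}{\Xi_x(\bar z)}$. In particular,
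\begin{align}\label{gap}
 \int\phi(\lambda,x)^2d\rho(\lambda)\le1,\qquad\lambda_0^{-2}=\|K\|^2\asymp\|\mu\|_* .
\end{align}
\end{proposition}

\begin{proof}
Given a real $\lambda_1\ne0$, choose $c$ with $\phi(\lambda_1,c)\neq0$. Then
\begin{align}\label{chi}
 \psi(z,\cdot)=\chi(z,\cdot)+\frac{G(z;c,c)}{\phi(z,c)^2}\,\phi(z,\cdot),
\end{align}
where $\chi$ is the solution with $\chi(c)=0$ and $L\chi(c)=-1/\phi(z,c)$. It is analytic in $z$ near $\lambda_1$. By \eqref{green} and Stieltjes inversion, the spectral measures $\pi_{x,y}$ of $K$ with respect to $\delta_x,\delta_y$, written in the reciprocal variable $\lambda$, satisfy
\[ d\pi_{x,y}=\phi(\lambda,x)\phi(\lambda,y)\phi(\lambda,c)^{-2}d\pi_{c,c} \]
near $\lambda_1$. The measures $\phi(\lambda,c)^{-2}d\pi_{c,c}$ thus patch together to give $\rho$.

The vectors $\delta_y$ span $H^1(\R)\times\{0\}$, and together with the vectors $K\delta_y$ they span $\cH$. So $h(K)\delta_y\mapsto h(1/\lambda)\phi(\lambda,y)$, where $h(0)=0$, extends to an isometry $\cF$ on $(\ker K)^\perp$. It is onto since $\phi(\lambda,\cdot)$ never vanishes identically. We set $\cF=0$ on $\ker K$. The identity $\cF F=\hat F$ is clear for $F=\delta_y$ with $y\le x$. For $F=(0,g)\in\cH_x$ with $g$ of compact support, it follows from $KF=\int g(y)\delta_y\,d\dip(y)$. These vectors span $\cH_x$.
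\end{proof}

Suppose that the pair decays at both ends, with solutions $\phi_\pm\sim\E^{\mp x/2}$ at $\pm\infty$ and spectral measures $\rho_\pm$. The spectrum $\sigma$ is the zero set of $W=\phi_+L\phi_--\phi_-L\phi_+$, and $\kappa_\lambda$ is defined by $|\phi_-(\lambda,\cdot)|=\E^{\kappa_\lambda}|\phi_+(\lambda,\cdot)|$. By \eqref{chi}, the function $\psi=\phi_+/W$ has only simple real poles, with residues $-\lambda\rho_-(\{\lambda\})\phi_-(\lambda,\cdot)$. Hence the zeros of $W$ are real and simple, and \eqref{rhopm} holds. Being a real function of Cartwright class with $W(0)=1$, the Wronskian is given by \eqref{W}; see \cite[Section~17.2]{Lev}.

From inverse theory we will use that {\em every finite set $\sigma\subset\R\setminus\{0\}$ with any $\kappa\in\R^\sigma$ arises from a multi-peakon}; see \cite[Section~4]{MP} or \cite[Remark~3.3]{Eck}. In particular, so does every finitely supported $\rho\in\M$.

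We say that $(u_k,\mu_k)$ {\em converges} to $(u,\mu)$ if $u_k\to u$ locally uniformly and $\mu_k\to\mu$ vaguely.

\begin{lemma}\label{lemCont}
Suppose that $\|\mu_k\|_*+\int_{x<0}|x|^pd\eta_k$ is bounded for some $p>0$. Then a subsequence converges to a pair in $\U$, and $\eta_k\to\eta$ vaguely along it. If also $a_k\to a$ locally uniformly, which is automatic for $p>1$ and our normalization, then $\rho_k\to\rho$ vaguely.
\end{lemma}

\begin{proof}
The first claim follows from weak compactness, as $\eta_k=\mu_k-2u_ku_k'dx$. The kernels in \eqref{volt} converge locally uniformly, are uniformly bounded on left half-lines and vanish on the diagonal. The measures $\eta_k$ have uniformly small tails at $-\infty$. So the Neumann series converge termwise, and $\phi_k\to\phi$ locally uniformly on $\C\times\R$.

For non-real $z$, the functions $\psi_k$ are bounded in $H^1$ on right half-lines by \eqref{green}, and $(\psi_k/\phi_k)'=-\phi_k^{-2}$. Any limit point therefore differs from $\psi$ by a multiple of $\phi$ that lies in $H^1(\R)$, that is, by zero. Thus $G_k(z;c,c)\to G(z;c,c)$ for every $c$. This gives $\phi_k(\cdot,c)^2\rho_k\to\phi(\cdot,c)^2\rho$ vaguely, and the claim follows.
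\end{proof}

\section{Weighted estimates}\label{secEst}

The minimum $h_n(r)$ is attained by a polynomial with all zeros in $[-1,1]$, because moving a zero to the nearest point of this interval does not increase the integral. We call such a polynomial {\em extremal}. Multiplying it by $t$ or $t^2-\frac12$ gives $h_{n+1}\le h_n$ and $h_{n+2}\le h_n/4$. The number $N(s,r)$ of all $n\ge0$ with $h_n(r)>\E^s$ therefore satisfies
\begin{align}\label{Nshift}
 N(s+D,r)\le N(s,r)\le N(s+D,r)+2D+2,\quad D\ge0.
\end{align}
Let $\check\eta$ be the image of $\eta$ under $x\mapsto-x$, and define the measure $\tau$ by
\[ \int f\,d\tau=\int_0^\infty\sum_{n\colon h_n(r)>0}f(\ln h_n(r))\,\frac{dr}{r^3}. \]
Then $J_w(\rho)=\int_{s>0}w\,d\tau$. An interval $I$ of length one contains at most two of the numbers $\ln h_n(r)$, and none if $r<\lambda_0$. With \eqref{gap}, this shows that
\begin{align}\label{local}
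 \tau(I)+\check\eta(I)\le C\lambda_0^{-2}.
\end{align}
We are going to compare the tails
\[ E(s)=\check\eta((s,\infty)),\qquad T(s)=\tau((s,\infty))=\int_0^\infty N(s,r)\,\frac{dr}{r^3}. \]
In this section $\Phi$, $\Theta$ and $a$ are evaluated at $x=-s$.

\begin{lemma}\label{lemUp}
Let $p>0$ and let $g\geq0$ be non-increasing on $(0,\infty)$, with $\int_0^\infty s^pg^2ds<\infty$ and $g(s)^2\ge a(-s)^2/s^2+E(s)/s$ for $s\ge1$. Put $s_r=\sup\{s>0\mid rg(s)>1\}$, where $\sup\emptyset=0$. Then
\[ \int_{23}^\infty s^{p-1}T(s)\,ds+\int_0^\infty s_r^{p+1}\frac{dr}{r^3}\le C\int_0^\infty s^pg(s)^2ds . \]
\end{lemma}

\begin{proof}
The bound for the second term is Fubini's theorem. Now let $Q$ be the monic polynomial with zeros $\theta/r$, where $\theta$ runs through the zeros of $\Phi$ in $[-2r,2r]$. We have $y\E^{-y}\ge\E^{-5y^2}$ for $y\ge\frac12$ and $(1-y)\E^y\ge\E^{-y^2}$ for $|y|\le\frac12$. So \eqref{prod} gives
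\[ |\Phi(\lambda)|\ge|Q(\lambda/r)|\,\E^{-r|a|-10r^2E(s)},\quad\lambda\in[-r,r]. \]
As $\int\Phi^2d\rho\le\E^s$ by \eqref{gap}, it follows that $N(s+2r|a|+20r^2E(s),r)\le n_\Phi(2r)$. In particular,
\[ N(23s,r)\le n_\Phi(2r)\le8r^2E(s)\le8s,\quad s>\max(1,s_r). \]
If $s_r>1$, then the case $s=2s_r$ and \eqref{Nshift} give $N(0,r)\le Cs_r$. Hence
\[ \int_{23}^\infty s^{p-1}N(s,r)\,ds\le C\int_1^\infty s^{p-1}n_{\Phi(\cdot,-s)}(2r)\,ds+Cs_r^{p+1}. \]
We integrate against $r^{-3}dr$ and use $\int_0^\infty n_\Phi(2r)r^{-3}dr\le4E(s)\le4sg(s)^2$.
\end{proof}

\begin{proposition}\label{propUp}
For every decaying pair, $p>1$ and $b\in\R$, one has
\[ \int(s-b-23)_+^p\,d\tau(s)\le C\int(s-b)_+^p\,d\check\eta(s). \]
\end{proposition}

\begin{proof}
Translating the pair to the right by $b$ multiplies $\rho$ by $\E^{-b}$, so we may assume that $b=0$. Apply Lemma~\ref{lemUp} with
\[ g(s)^2=\frac1{s^2}\biggl(\int_{-\infty}^{-s}|\alpha|\,dx\biggr)^2+\frac{E(s)}s. \]
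Since $p>1$, Hardy's inequality gives $\int_0^\infty s^pg^2ds\le C\int s_+^pd\check\eta$.
\end{proof}

For the converse, we count the zeros of $\Theta$. Let $M(t)=\max_{|z|=t}|\Theta(z)|$.

\begin{lemma}\label{lemCount}
For all $t>0$, one has $n_\Theta(t)\le2N\bigl(s-3-2\ln M(16t),4t\bigr)$.
\end{lemma}

\begin{proof}
Let $m=n_\Theta(t)\ge1$. There is a subspace $V\subset\cH_x$ of dimension $\max(1,m-1)$, orthogonal to $\delta_x$, on which $\|A_xF\|\ge\|F\|/(2t)$. For $m\ge2$, take it inside the span of the $m$ eigenvectors from Lemma~\ref{lemComp}. For $m=1$, let $\Pi$ be the projection onto the complement of $\delta_x$. By \eqref{AK} we have $A_x=A_x\Pi+\Pi A_x(1-\Pi)$, and so $\sqrt2\|A_x\Pi\|\ge\|A_x\|\ge1/t$.

Let $n=\dim V-1$ and $r=4t$, and let $Q$ be extremal for $h_n(r)$. By \eqref{AK}, the space $KV$ lies in $\cH_x$ and has dimension $n+1$. It thus contains a unit vector $H=KF$, with $F\in V$, such that $\hat H(z)/Q(z/r)$ is entire. Since $H\perp\ker K$, Proposition~\ref{propRho} gives
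\[ \int|\hat H|^2d\rho=1,\qquad\int\lambda^2|\hat H|^2d\rho\le\|F\|^2\le4t^2, \]
and hence $\int_{[-r,r]}|\hat H|^2d\rho\ge\frac34$.

For $|z|=2r$ and every zero $\theta$ we have $|\Theta(z)/(1-z/\theta)|\le3M(4r)$. This is immediate if $|\theta|\ge3r$, and follows from the maximum principle on $|z|\le4r$ otherwise. So \eqref{nu} yields $|\hat H(z)|\le3\E^{-s/2}M(4r)$ for $|z|=2r$, where also $|Q(z/r)|\ge1$. The maximum principle now gives
\[ \tfrac34\le9\E^{-s}M(16t)^2h_n(4t). \]
As $12<\E^3$ and $n+1\ge m/2$, the claim follows.
\end{proof}

To use this, we need to bound $M$ in terms of $\rho$. We first bound $\Theta$ from below on two rays and then convert this into an upper bound, in the spirit of Matsaev's theorem \cite[Lecture~26]{Lev}. Put
\[ \beta(s)=\int_0^\infty N(s,r)\,\frac{dr}{r^2}. \]

\begin{lemma}\label{lemLow}
For a multi-peakon and all $t>0$, one has
\[ \ln|\Theta(\pm t\E^{\I\pi/8})|\ge-C(1+t\beta(s)). \]
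\end{lemma}

\begin{proof}
By the symmetry $(u,z)\mapsto(-u,-z)$, it suffices to treat the plus sign. For a multi-peakon, $\Theta$ is a polynomial and
\[ R(z)=\frac{L\psi(z,x)}{zL\phi(z,x)} \]
is rational. It is regular at zero because $L\psi(0,x)=0$. We insert \eqref{chi} and note that $L\chi(\theta,x)=-1/\phi(\theta,x)$ at a zero $\theta$ of $\Theta$. This shows that $R$ has only simple poles, and that its residues are the masses of the signed measure $\rho'-\rho$, where $\rho'$ is carried by the zeros of $\Theta$ and
\[ \rho'(\{\theta\})=\frac{-\E^s}{\theta\Phi(\theta)\dot\Theta(\theta)}=\frac{\E^s}{\nu(\{1/\theta\})\,\theta^2\dot\Theta(\theta)^2}. \]

Next we bound $R$ on the imaginary axis; this is a form of the Weyl disc estimate. Formula \eqref{SIP} on $[x,\infty)$ with $h=\bar\psi$ gives
\[ \frac{(\bar\psi L\psi)(x)}z=-\frac1z\biggl(\int_x^\infty\bigl(|\psi'|^2+\tfrac14|\psi|^2\bigr)dy-\tfrac12|\psi(x)|^2\biggr)+z\int_{[x,\infty)}|\psi|^2d\dip+c \]
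with a real $c$. The bracket is non-negative, so $\im(z\psi/L\psi)\le0$ for $\im z>0$, unless $L\psi$ and hence $R$ vanish. Since $R\,(L\phi)^2(z\psi/L\psi-z\Phi/\Theta)=1$, we obtain from \eqref{nu} that
\[ |R(\I y)|\le\frac{\E^s}{|y|}\biggl(\int\frac{|\Theta(\I y)|^2}{1+k^2y^2}\,d\nu(k)\biggr)^{-1}\le\frac{\E^s}{|y|},\quad y\in\R\setminus\{0\}. \]
The last step uses $|\Theta(\I y)|^2=\prod(1+y^2/\theta^2)$ and Lemma~\ref{lemComp}. In particular, $R(z)=O(1/z)$ at infinity.

By averaging, there is an $r_0\in[1,2)$ such that the numbers $r_j=2^jr_0$ satisfy $\sum_{j\in\mathbb Z}N(s,r_j)/r_j\le2\beta(s)$. For each $j$ such that $I_j=(r_j/2,r_j]$ meets the support of $\rho$, take an extremal polynomial $Q_j$ of degree $N(s,r_j)$ for the radius $r_j$. With each of its zeros $y$ associate the point $\zeta=r_j\max(y,\frac12)$. Let
\[ B(z)=\prod_\zeta\frac{\zeta-z}{\zeta+z} \]
be the finite Blaschke product formed with all these points. Then $\sum1/\zeta\le4\beta(s)$. Moreover, $|B(\lambda)|\le|Q_j(\lambda/r_j)|$ on $I_j$, so that $\int_{I_j}B^2d\rho\le\E^s$ for every $j$.

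Let $q(z)=tz/(t+z)^2$. The residue theorem for $B^2qR$ in the right half-plane gives
\[ \int_0^\infty B^2q\,d\rho'\le\int_0^\infty B^2q\,d\rho+\frac{\E^s}{2\pi}\int_\R\frac{t\,dy}{t^2+y^2}\le C\E^s, \]
because $\sum_j\sup_{I_j}q\le C$. As $\nu$ is a probability measure, the Cauchy--Schwarz inequality yields
\begin{align}\label{res}
 \sum_{\theta>0}\frac{|B(\theta)|\,q(\theta)}{\theta|\dot\Theta(\theta)|}\le C.
\end{align}
Finally, let $z=t\E^{\I\pi/8}$ and apply the residue theorem in the right half-plane to
\[ \xi\mapsto\frac{B(\xi)}{\Theta(\xi)}\,\frac{2\re z}{(\xi-z)(\xi+\bar z)}. \]
On the imaginary axis, the first factor is bounded by one and the modulus of the second has integral $2\pi$. At $\xi=\theta>0$, the second factor is bounded by $Cq(\theta)/\theta$. Thus \eqref{res} implies $|B(z)/\Theta(z)|\le C$. It remains to note that
\[ -\ln|B(z)|\le\sum_\zeta\frac{2t}{|\zeta-z|}\le Ct\beta(s).\qedhere \]
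\end{proof}

\begin{proposition}\label{propLow}
There is an absolute constant $d_0$ such that for every multi-peakon, $p>1$ and $b\in\R$, one has
\[ \int(s-b-d_0)_+^p\,d\check\eta(s)\le C\int(s-b)_+^p\,d\tau(s). \]
\end{proposition}

\begin{proof}
We first find absolute constants $C$ and $D_0\geq1$ such that
\begin{align}\label{key}
 E(b+D)\le C\bigl(T(b)+\beta(b)^2/D\bigr),\quad D\ge D_0 .
\end{align}
Let $s=b+D$ and fix any number $\beta>\beta(b)\ge\beta(s)$. For the zeros of $\Theta$, put
\[ m(t)=\sum_{|\theta|\le t}\frac1{|\theta|},\qquad S(t)=\sum_{|\theta|>t}\frac1{\theta^2},\qquad I(t)=\int_0^tn_\Theta(r)\,\frac{dr}{r^2}. \]
With $z=t\E^{\I\pi/8}$, Lemma~\ref{lemLow} gives
\begin{align*}
 -C(1+\beta t)\le\ln|\Theta(z)\Theta(-z)|&=\frac12\sum_\theta\ln\Bigl(1-\sqrt2\,\frac{t^2}{\theta^2}+\frac{t^4}{\theta^4}\Bigr)\\
 &\le t\,m(t)-\tfrac15t^2S(t).
\end{align*}
Thus $t^2S(t)\le C(1+\beta t+t\,m(t))$. By \eqref{prod}, there is a real number $a_t$ with
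\[ \ln|\Theta(\xi)|\le a_t\re\xi+|\xi|\,m(t)+\tfrac12|\xi|^2S(t),\quad\xi\in\C. \]
Taking $\xi=\pm z$ and using Lemma~\ref{lemLow} again, we get $t|a_t|\le C(1+\beta t+t\,m(t))$, and hence the same bound for $\ln M(32t)$. Since $m(t/2)\le2I(t)$, we conclude that
\begin{align}\label{boot}
 t^2S(t/2)+\ln M(16t)\le C_1\bigl(1+\beta t+tI(t)\bigr),\quad t>0,
\end{align}
with an absolute constant $C_1$.

Let $D_0=6+4C_1$ and $t_0=D/(40C_1\beta)$, and let $t_1$ be the largest $t\le t_0$ with $I(t)\le9\beta$. For $t\le t_1$, the right-hand side of \eqref{boot} is at most $C_1+D/4$, so that $3+2\ln M(16t)\le D$. Lemma~\ref{lemCount} then gives $n_\Theta(t)\le2N(b,4t)$ for $t\le t_1$, and therefore $I(t_1)\le8\beta$. As $I$ is continuous, this forces $t_1=t_0$. Consequently,
\[ 2E(s)=\sum_\theta\frac1{\theta^2}\le\frac83\int_0^{t_0}n_\Theta(t)\,\frac{dt}{t^3}+S(t_0/2)\le CT(b)+\frac D{t_0^2}, \]
and \eqref{key} follows as $\beta\downarrow\beta(b)$.

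Now choose $\gamma$ with $1/p<\gamma<1$ and put $b_j=b+(2^{j\gamma}-1)D$. By \eqref{Nshift},
\[ N(b,r)\le N(b_j,r)+2^{1+j\gamma}D. \]
Given $\varrho>0$, we use this for $2^{j-1}\varrho<r\le2^j\varrho$ and $j\ge1$, and we use $r^{-2}\le\varrho r^{-3}$ for $r\le\varrho$. The result is
\[ \beta(b)\le\varrho\sum_{j\ge0}2^jT(b_j)+\frac{CD}\varrho . \]
Optimizing in $\varrho$ gives $\beta(b)^2/D\le C\sum_{j\ge0}2^jT(b_j)$. We insert this in \eqref{key} and replace $b$ with $b+D$ to arrive at
\[ E(b+2D)\le C\sum_{j\ge0}2^j\,T(b+2^{j\gamma}D),\quad D\ge D_0. \]
Integration against $D^{p-1}dD$ proves the claim with $d_0=2D_0$, because $\sum_j2^{j(1-\gamma p)}$ converges.
\end{proof}

\section{The inverse spectral problem}

We can now prove the main result.

\begin{theorem}\label{thmIP}
Let $w$ be admissible. Then $(u,\mu)\mapsto\rho$ is a bijection from $\De_-(w)$ onto $\{\rho\in\M\mid J_w(\rho)<\infty\}$, and \eqref{main} holds with constants that depend only on $w$. Moreover, there is an absolute constant $d$ such that every decaying pair satisfies
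\begin{align}\label{both}\begin{split}
 \int(s-b-d)_+^p\,d\tau&\le C_p\int(s-b)_+^p\,d\check\eta,\\
 \int(s-b-d)_+^p\,d\check\eta&\le C_p\int(s-b)_+^p\,d\tau
\end{split}\end{align}
for all $p>1$ and $b\in\R$.
\end{theorem}

\begin{proof}
{\em Uniqueness.} For a decaying pair, let $\Sigma$ be the union of the supports of $\omega$ and $\dip$. Then
\[ \ker K=\{(f,0)\mid f=0\text{ on }\Sigma\}. \]
Indeed, such an $f$ is a limit of functions with compact support in $\R\setminus\Sigma$, so $K(f,0)=0$. Conversely, if $K(f,g)=0$, then $f$ vanishes on the support of $\dip$. Testing with functions supported in $\{f\ne0\}$ shows that $\omega$ vanishes on this set. So $f=0$ on $\Sigma$, and then $K(0,g)=0$ gives $g=0$.

Let $x\in\Sigma$ and $\cB_x=\{\hat F\mid F\in\cH_x\}$. The first component of $\Xi_x(z)$ solves $f''=f/4$ off $\Sigma$, so $\Xi_x(z)\perp\ker K$. By Proposition~\ref{propRho} and \eqref{nu}, the space $\cB_x$ with the norm of $L^2(\rho)$ thus has the reproducing kernel
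\[ \E^x\,\frac{z\Phi(z)\overline{\Theta(\zeta)}-\Theta(z)\overline{\zeta\Phi(\zeta)}}{z-\bar\zeta}. \]
It is the de Branges space of a constant multiple of $\Theta-\I z\Phi$, which is of Cartwright class and has no real zeros. The same is true for the space $\cB_{x+}$ obtained from $\cH_{x+}$, in which second components may also be non-zero at $x$. One only has to replace $\Theta$ with $\Theta-z^2\dip(\{x\})\Phi$. In both spaces the kernel at zero is $\E^{x/2}\phi(\cdot,x)$, and its norm is $\E^{x/2}$.

Now take two decaying pairs with the same $\rho$, distinguished by subscripts. We use de Branges' ordering theorem \cite[Theorem~35]{dB}: two de Branges spaces that are isometrically contained in $L^2(\rho)$ are nested if the quotient of their defining functions is of bounded type in the upper half-plane and has no real zeros or poles. It applies here since Cartwright functions are of bounded type. Comparing the norms of the kernels at zero, we find for $x\in\Sigma_1$ and $y\in\Sigma_2$ that
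\[ \cB_{1,x+}\subseteq\cB_{2,y}\quad\text{if }x<y,\qquad\cB_{2,y}\subseteq\cB_{1,x}\quad\text{if }x>y, \]
and that $\phi_1(\cdot,x)=\phi_2(\cdot,y)$ if $x=y$.

Fix $y\in\Sigma_2$ and let $F\perp\ker K_1$ be the unit vector with $\cF_1F=\phi_2(\cdot,y)$. Let $x\in\Sigma_1$. If $x<y$, then
\[ \spr HF=\E^{-y/2}\hat H(0)=\E^{(x-y)/2}\spr H{\delta_x},\quad H\in\cH_{1,x+}, \]
so $F$ agrees with $\delta_y$ on $(-\infty,x]$. If $x>y$, then $F\in\cH_{1,x}$ and $\E^{x/2}\spr F{\delta_x}=\hat F(0)=\E^{y/2}$, so $F$ agrees with $\delta_y$ on $[x,\infty)$. If $y$ were not in $\Sigma_1$, this would give $F-\delta_y\in\ker K_1$. As both are unit vectors, we would get $\delta_y=F\perp\ker K_1$, which is false for $y\notin\Sigma_1$.

By symmetry, we conclude that $\Sigma_1=\Sigma_2=:\Sigma$ and $\phi_1=\phi_2$ on $\Sigma$. Since $2u(x)=\int\lambda^{-1}\phi(\lambda,x)^2d\rho$, we have $u_1=u_2$ on $\Sigma$. Both functions are bounded and solve $u''=u$ off $\Sigma$, so they agree everywhere. Comparing $\spr{K_1\delta_x}{K_1\delta_y}$ with $\spr{K_2\delta_x}{K_2\delta_y}$ by means of \eqref{rho} now gives
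\[ \int\E^{-|x-t|/2}\E^{-|y-t|/2}\,d(\dip_1-\dip_2)(t)=0,\quad x,y\in\Sigma. \]
Every function in $H^1(\R)$ agrees on $\Sigma$ with its projection onto the closed span of these exponentials. Hence $\dip_1=\dip_2$.

{\em Existence.} Let $\rho\in\M$ satisfy $\int s_+^pd\tau<\infty$ for some $p>1$. Define $\rho_k$ by restricting $\rho$ to $[-k,k]$ and moving each point away from zero to the next point of a grid of mesh at most $1/k$. If the grid is fine enough, then
\[ h_{k,n}(r)^{1/2}\le h_n(r)^{1/2}+\E^{-k}\quad\text{for all }n\text{ and }r. \]
For large $n$ this holds because $h_{k,n}\le2^{1-n}\rho([-k,k])$. For the finitely many other $n$, it holds because the extremal polynomials are equicontinuous on $[-1,1]$ and only $r\ge\lambda_0$ matters. It follows that
\begin{align}\label{Tk}
 T_k(s+2)\le T(s),\quad s\ge-2k.
\end{align}
By Proposition~\ref{propLow} and \eqref{gap}, the multi-peakons with spectral measures $\rho_k$ satisfy the assumptions of Lemma~\ref{lemCont}. A subsequence thus converges to a decaying pair with spectral measure $\rho$. By \eqref{Tk} and Fatou's lemma, this pair satisfies the second inequality in \eqref{both} for all $p$ and $b$, with $d=\max(23,d_0+2)$. In view of Proposition~\ref{propUp} and uniqueness, every decaying pair arises in this way, and \eqref{both} is proved.

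{\em Weights.} Let $w\asymp f^p$ and $1<q<p$. Denote by $\ell_y$ the right tangent line to $f$ at the point where $f=y$, and put
\[ \tilde w(s)=\int_{f(1)}^\infty\bigl(\ell_y(s)-\tfrac y2\bigr)_+^q\,y^{p-q-1}dy,\quad s\in\R. \]
This function is non-decreasing and vanishes near $-\infty$. For $s\ge0$ we have $\ell_y(s)\le f(s)$, and $\ell_y(s)\ge y$ if $y\le f(s)$. Therefore $\tilde w\le Cw$ on $[0,\infty)$, and $w(s)\le C\tilde w(s-d)$ for large $s$. Since $\tilde w$ is a superposition of functions $(s-b)_+^q$ with positive coefficients, \eqref{both} gives $\int\tilde w(s-d)\,d\tau\le C\int\tilde w\,d\check\eta$, and the same with $\tau$ and $\check\eta$ interchanged. Together with \eqref{gap} and \eqref{local}, this proves \eqref{main} for all decaying pairs. As $s^p\le Cw(s)$, the bijection follows.
\end{proof}

We call a subset of $\De_-(w)$ {\em bounded} if the quantities in \eqref{main} are bounded on it. Lemma~\ref{lemCont} and uniqueness immediately give the following continuity property.

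\begin{corollary}\label{corCont}
A bounded sequence in $\De_-(w)$ converges to a pair in $\De_-(w)$ if and only if its spectral measures converge vaguely to that of this pair.
\end{corollary}

If $\rho'\le\E^c\rho$, then $T'(s+c)\le T(s)$ for the corresponding tails. With \eqref{local}, we get
\begin{align}\label{mono}
 J_w(\rho')\le C_c\bigl(\lambda_0^{-2}+J_w(\rho)\bigr).
\end{align}
This allows us to prescribe the decay at both ends independently.

\begin{theorem}\label{thmTwo}
Let $w_-$ and $w_+$ be admissible, let $\sigma$ be a discrete set of nonzero reals and let $\kappa\in\R^\sigma$. There is a pair in $\De_-(w_-)\cap\De_+(w_+)$ with spectrum $\sigma$ and logarithmic coupling constants $\kappa$ if and only if the product \eqref{W} converges and the measures \eqref{rhopm} satisfy
\[ J_{w_-}(\rho_-)+J_{w_+}(\rho_+)<\infty. \]
In this case, the pair is unique.
\end{theorem}

\begin{proof}
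Only existence remains to be shown. We use balanced truncations of $\sigma$, a device familiar from weighted polynomial approximation; compare \cite{BS}. Convergence of \eqref{W} means that $\sum\lambda^{-2}$ is finite and that $\sum\lambda^{-1}$ exists as a principal value. For a finite set $\sigma_k\subseteq\sigma$, let $c_k$ be the principal value of $\sum\lambda^{-1}$ over $\sigma\setminus\sigma_k$.

Start with $\sigma_k=\sigma\cap[-k,k]$. As long as $c_k>1/k$, add the next positive point of $\sigma$. Each step lowers $c_k$ by less than $1/k$. The process stops, because adding all positive points would lead to a limit in $[-\infty,0]$. If $c_k<-1/k$ initially, add negative points instead. In all cases we end up with $|c_k|\le1/k$ and $-\lambda c_k\le1$ for $\lambda\in\sigma_k$.

The multi-peakon with data $(\sigma_k,\kappa|_{\sigma_k})$ has
\[ \rho_{k,\pm}(\{\lambda\})=\rho_\pm(\{\lambda\})\,\E^{-\lambda c_k}\prod_{\lambda'\in\sigma\setminus\sigma_k}\Bigl(1-\frac\lambda{\lambda'}\Bigr)\E^{\lambda/\lambda'},\quad\lambda\in\sigma_k. \]
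Since $\lambda/\lambda'<1$, all factors of the product lie in $(0,1]$. Thus $\rho_{k,\pm}\le\E\rho_\pm$, and $\rho_{k,\pm}\to\rho_\pm$ vaguely. By \eqref{mono}, these multi-peakons are bounded in both $\De_-(w_-)$ and $\De_+(w_+)$. Lemma~\ref{lemCont} and its reflection provide a limit in both classes with spectral measures $\rho_\pm$. Its spectrum is therefore $\sigma$, and its logarithmic coupling constants are $\kappa$ by \eqref{rhopm}.
\end{proof}

For exponential weights, only $h_0(r)=\rho([-r,r])$ matters. The case $\gamma=1$ of the next result recovers the condition $\int\lambda^{-2}d\rho<\infty$ of \cite{Eck,Step}.

\begin{corollary}
For $\gamma>0$, the spectral measures of the pairs in $\De_-(\E^{\gamma s})$ are exactly the $\rho\in\M$ for which the right-hand side below is finite, and
\[ \int_\R\E^{-\gamma x}d\eta_-(x)\asymp\int_0^\infty\rho([-r,r])^\gamma\,\frac{dr}{r^3}. \]
The spectral measures of the pairs in $\bigcap_{p>1}\De_-((1+s)^p)$ are exactly the $\rho\in\M$ with $\ln^+\rho([-r,r])=O(r^\varepsilon)$ for every $\varepsilon>0$.
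\end{corollary}

\begin{proof}
For the first claim, integrate \eqref{both} against $\E^{\gamma b}db$ and use $\sum_nh_n^\gamma\asymp h_0^\gamma$ and \eqref{local}. For the second, note that $h_0$ is non-decreasing and that, when $h_0>1$, the sum in $J_w$ lies between $w(\ln h_0)$ and $(2\ln h_0+2)w(\ln h_0)$ by \eqref{Nshift}.
\end{proof}

\begin{remark}
For $w=(1+s)^p$, the growth of $h_0$ does not decide the matter. Let $\gamma>0$ and let $\rho$ have mass $\exp(2^{j\gamma})$ at $2^j$ for each $j\ge1$. For $2^j\le r<2^{j+1}$, polynomials vanishing at the largest atoms give $h_n(r)\le C\exp(2^{(j-n)\gamma})$, and $h_n(r)=0$ for $n\ge j$. So $J_w(\rho)$ is finite exactly when $\gamma p<2$. If each atom is instead spread uniformly over $(2^{j-1},2^j]$, then $h_n(r)\ge C^{-n-1}\exp(2^{j\gamma})$, and the condition becomes $\gamma(p+1)<2$.
\end{remark}

\begin{remark}\label{remSharp}
Let $\dip=0$ and $u=\frac12\E^{-|\cdot|}*\omega$, where $\omega(x)=1/(|x|\ln|x|)$ for $x<-2$ and $\omega(x)=0$ otherwise. Then $\int|x|\,d\mu<\infty$. If $\E^{x/2}\Phi$ solved \eqref{DE} for some $z\ne0$ with $\Phi\to1$ at $-\infty$, then $(\Phi'+\Phi)'=-z\omega\Phi$ would give $\Phi'\sim z\ln\ln|x|$, which is impossible. So the solutions that define the spectral data above need not exist for $p\le1$.
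\end{remark}

\section{Slowly growing weights}\label{secSlow}

In this section $\mu$ is finite, and we use the primitives $a_\pm(x)=u(x)\pm\int_0^xu$ in Lemma~\ref{lemJost} and its reflection. This gives renormalized solutions with
\[ \phi_\pm(z,x)\sim\exp\Bigl(\mp\frac x2\pm z\int_0^xu(y)\,dy\Bigr),\quad x\to\pm\infty, \]
from which $W$, $\sigma$, $\kappa$ and $\rho_\pm$ are defined as before. For almost all $x$,
\begin{align}\label{Wr}
 W=\Phi_+\Psi_-+\Psi_+\Phi_-+(1-2zu)\Phi_+\Phi_- .
\end{align}
Hence $W(0)=1$, $\dot W(0)=0$ and $\ln|W|\le o(|z|^2)$. By \eqref{gauss} and \eqref{Wr}, we also have $\E^{-za_-}\Theta_-\to W$ as $x\to\infty$ through such points, so that $\sum\lambda^{-2}<\infty$ by Hurwitz's theorem. Thus \eqref{rhopm} now holds with
\begin{align}\label{W2}
 W(z)=\prod_{\lambda\in\sigma}\Bigl(1-\frac z\lambda\Bigr)\E^{z/\lambda}.
\end{align}

\begin{theorem}\label{thmSlow}
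Let $w=(1+s)^p$ with $0<p<1$. Let $\sigma$ be a set of nonzero reals with $\sum\lambda^{-2}<\infty$, let $\kappa\in\R^\sigma$, and define $\rho_\pm$ by \eqref{rhopm} and \eqref{W2}. Put
\[ J=\int_0^\infty n_\sigma(r)^{p+1}\,\frac{dr}{r^3}+J_w(\rho_-)+J_w(\rho_+). \]
A pair with finite $\mu$ and renormalized data $(\sigma,\kappa)$ satisfies $\int|x|^pd\mu<\infty$ if and only if $J<\infty$. Whenever $J<\infty$, such a pair exists.
\end{theorem}

\begin{proof}
We may assume that $\sigma$ is not empty.

{\em Necessity.} Let $m(s)=\sum_{|n|\le s+2}\mu([n,n+1])^{1/2}$, so that $|u|,|a_\pm|\le Cm(s)$ on $[-s-1,s+1]$. For $s\ge1$ put
\[ g(s)=C\int_s^\infty m(t)\,\frac{dt}{t^2}+C\Bigl(\frac{\mu(\{|x|\ge s\})}s\Bigr)^{1/2}, \]
and let $g=g(1)$ on $(0,1)$. Since $p<1$, Hardy's inequalities give first $\int_1^\infty s^{p-2}m^2ds<\infty$ and then $\int_0^\infty s^pg^2ds<\infty$. The integral in $g$ is at least $m(s)/s$. So Lemma~\ref{lemUp} applies at both ends if $C$ is large, and $J_w(\rho_\pm)<\infty$.

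Next, evaluate \eqref{Wr} at a point of $[s,s+1]$. Use \eqref{gauss} for the two half-lines beyond $\pm s$ and Lemma~\ref{lemCell} in between. This gives
\[ \ln|W(z)|\le C\bigl(1+s|z|g(s)+s|z|^2g(s)^2\bigr),\quad s\geq1. \]
With $s=2\max(1,s_r)$, Jensen's formula yields $n_\sigma(r)\le C\max(1,s_r)$. As $n_\sigma$ vanishes near zero, Lemma~\ref{lemUp} shows that $J<\infty$.

{\em Sufficiency.} Consider the increasing function
\[ \Lambda(t)=\sum_{\lambda\in\sigma}\min\Bigl(\frac t{|\lambda|},\frac{t^2}{\lambda^2}\Bigr)=\int_0^1n_\sigma(ty)\,\frac{dy}{y^2}+2\int_1^\infty n_\sigma(ty)\,\frac{dy}{y^3}. \]
Since $1<2/(p+1)<2$, Minkowski's inequality gives $\int_0^\infty\Lambda^{p+1}t^{-3}dt\le CJ$.

Let $x=-s$ with $s\ge12$. The nonzero eigenvalues of $K$ are the numbers $1/\lambda$, and they are simple. The operator $A_x$ is a rank one perturbation of a compression of $K$, with $\|A_x\|\le2\|K\|$. Hence $n_\Theta(t)\le2n_\sigma(2t)$, and \eqref{prod} yields
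\[ \ln M(16t)\le16t|a_-(x)|+C\Lambda(t),\qquad t^2\sum_{|\theta|>t/2}\theta^{-2}\le C\Lambda(t). \]
The first components $f_\lambda$ of the normalized eigenvectors of $K$ satisfy
\begin{align}\label{squares}
 2u=\sum_\lambda\lambda^{-1}|f_\lambda|^2,\qquad\sum_\lambda|f_\lambda|^2\le1,\qquad\int|f_\lambda|^2dy\le4.
\end{align}
Splitting the first sum at $|\lambda|=t$ gives $t|a_-(x)|\le3\Lambda(t)+s$. We use this with $256t$ in place of $t$ and obtain $\ln M(16t)\le C_2\Lambda(t)+s/16$.

Define $t_0=t_0(s)$ by $16C_2\Lambda(t_0)=s$. Lemma~\ref{lemCount} gives $n_\Theta(t)\le2N(s/2,4t)$ for $t\le t_0$. As in the proof of \eqref{key}, it follows that
\[ E(s)\le CT(s/2)+Cs/t_0(s)^2 . \]
Fubini's theorem gives $\int_0^\infty s^pt_0^{-2}ds=C\int_0^\infty\Lambda^{p+1}t^{-3}dt$. We now integrate against $s^{p-1}ds$ and argue in the same way at $+\infty$. With \eqref{young}, \eqref{gap} and $\lambda_0^{-2}\le2J$, we conclude that
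\begin{align}\label{slow}
 \int(1+|x|)^pd\mu\le CJ.
\end{align}

{\em Existence.} Let $\sigma_k=\sigma\cap[-k,k]$. For $c\in\R$, let $u_c$ belong to the multi-peakon with spectrum $\sigma_k$ and logarithmic coupling constants $\kappa_\lambda+c\lambda$ in the sense of Section~\ref{secDirect}. Its renormalized constants are
\[ \kappa_\lambda+\lambda\biggl(c+\int_{-\infty}^0u_c\,dx-\int_0^\infty u_c\,dx\biggr). \]
The two integrals are continuous in $c$ by Corollary~\ref{corCont} and bounded by \eqref{squares}, so the bracket vanishes for some $c$. By \eqref{W2}, the renormalized spectral measures of this multi-peakon satisfy $\rho_{k,\pm}\le\rho_\pm$, and they converge vaguely to $\rho_\pm$. By \eqref{slow} and Lemma~\ref{lemCont}, a subsequence of these multi-peakons converges to a pair with finite $\mu$ and spectral measures $\rho_\pm$. Its data are $(\sigma,\kappa)$ by \eqref{rhopm}.
\end{proof}

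\section{The conservative Camassa--Holm flow}\label{secFlow}

We return to an admissible weight $w$ and the normalization $\phi\sim\E^{x/2}$. Following \cite{Eck,Step}, we let $(u(\cdot,t),\mu(\cdot,t))$ be the pair in $\De_-(w)$ with spectral measure $\E^{-t/(2\lambda)}\rho$, where $\rho$ belongs to the initial pair. It exists by \eqref{mono} and Theorem~\ref{thmIP}.

\begin{theorem}
This flow is jointly sequentially continuous in time and initial data on bounded subsets of $\De_-(w)$. It preserves $\De_-(w)\cap\De_+(w_+)$ for every admissible $w_+$, where it is given by $\kappa_\lambda\mapsto\kappa_\lambda+t/(2\lambda)$. Its integral curves solve \eqref{CH} in the sense of distributions on $\R^2$. With $c=1/(2\lambda_0)$, they satisfy
\[ \int_{x<-c|t|}w(|x|-c|t|)\,d\eta_-(x,t)\le C\biggl(\|\mu(\cdot,0)\|_*+\int_{x<0}w(|x|)\,d\eta_-(x,0)\biggr) \]
for all $t\in\R$, where $C$ depends only on $w$.
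\end{theorem}

\begin{proof}
The first two claims follow from \eqref{mono}, Corollary~\ref{corCont} and Theorem~\ref{thmTwo}. Translating the pair at time $t$ to the right by $c|t|$ gives the spectral measure $\E^{-c|t|-t/(2\lambda)}\rho\le\rho$. So the estimate follows from \eqref{main} and \eqref{mono}.

For multi-peakons, the integral curves are weak solutions by \cite[Section~5]{MP}; see also \cite[Theorem~4.3]{Eck}. In general, take the multi-peakons with the spectral measures $\rho_k$ from the proof of Theorem~\ref{thmIP}. By \eqref{Tk} and Corollary~\ref{corCont}, their evolutions converge to $(u(\cdot,t),\mu(\cdot,t))$ for each $t$. Moreover, $\|\mu_k(\cdot,t)\|_*\le C\lambda_0^{-2}$ by \eqref{gap}. Thus $u_k$ and $P_k$ converge pointwise and boundedly, and we may pass to the limit in the weak form of \eqref{CH}.
\end{proof}

\appendix

\section{The transfer matrix}

Let $\Omega(z)$ be the transfer matrix of the system \eqref{sys} from $c$ to $c+1$, and put $\varepsilon=\eta([c,c+1))^{1/2}$. We use the operator norm induced by $|\Phi|+|\Psi|$.

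\begin{lemma}\label{lemCell}
With an absolute constant $C$, one has
\[ \ln\|\Omega(z)\|\le C\varepsilon|z|,\qquad\int_\R\frac{\ln^+\|\Omega(t)\|}{1+t^2}\,dt\le C\varepsilon\Bigl(1+\ln^+\frac1\varepsilon\Bigr), \]
where the last expression is read as zero for $\varepsilon=0$.
\end{lemma}

\begin{proof}
For $z=0$, the system \eqref{sys} does not increase $|\Phi|+|\Psi|$. As $\int_c^{c+1}|\alpha|\,dx\le\varepsilon$, Gronwall's inequality gives $\ln\|\Omega(z)\|\le\varepsilon|z|+\varepsilon^2|z|^2$. This settles the range $\varepsilon|z|\le1$ in both claims.

For $\varepsilon|z|\ge1$, we pass to $y=(\Phi,-\E^{x-c}\Psi/(\varepsilon z))$, which solves
\[ dy=z\begin{pmatrix}0&-1\\1&0\end{pmatrix}dH\,y,\qquad dH=\begin{pmatrix}\varepsilon^{-1}\E^{x-c}d\eta&\alpha\,dx\\ \alpha\,dx&\varepsilon\E^{c-x}dx\end{pmatrix}\ge0. \]
The transfer matrix $Y$ of this system is entire, with $\|Y(z)\|\le\E^{C\varepsilon|z|}$. Since $\|\Omega(z)\|\le C\varepsilon|z|\,\|Y(z)\|$ for $\varepsilon|z|\ge1$, the first claim follows.

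For $\im z\ge0$, the quantity $|y_1-\I y_2|^2-|y_1+\I y_2|^2$ is non-decreasing in $x$, as its differential is $4\im z\;y^*dH\,y$. Start with $y(c)=(1,\I)$ and put $\Delta(z)=\frac12(y_1-\I y_2)(c+1)$. Then $|\Delta|\ge1$ in the closed upper half-plane. On the real axis $Y$ is real, so that $\|Y\|\le C|\Delta|$ there. The non-negative harmonic function $\ln|\Delta|$ dominates the Poisson integral of its boundary values. Evaluating at $\I/\varepsilon$, we get
\[ \int_{|t|\ge1/\varepsilon}\ln|\Delta(t)|\,\frac{dt}{t^2}\le C\varepsilon\ln|\Delta(\I/\varepsilon)|\le C\varepsilon . \]
The factor $C\varepsilon|t|$ contributes at most $C\varepsilon$ as well, which proves the second claim.
\end{proof}

\end{document}
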